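\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\tW}{\widetilde W}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tF}{\widetilde F}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\lem}[1]{Lemma~\ref{#1}}

\begin{document}
\title{How far apart are two virtual links?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved that a virtual link has a unique irreducible representative in
a thickened surface. We extend his theorem from virtual isotopy to virtual
Gordian distance. Suppose that $L \subset S \times I$ stays irreducible after
any $k$ or fewer crossing changes in $S \times I$. Then $k$ crossing changes,
with arbitrary stabilizations and destabilizations between them, cannot
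simplify $S$, and if they end on a surface of the same type, then they can be
made within $S \times I$. The case $k=0$ is Kuperberg's theorem. We deduce that
the Gordian distance between classical knots, and in particular the unknotting
number, does not decrease when the knots are regarded as virtual knots.
\end{abstract}

A \emph{virtual link}, in the sense of Kauffman \cite{Kauffman}, can be defined
as a stable equivalence class of links $L \subset S \times I$ \cite{CKS}. Here
$S$ is a closed, oriented surface, possibly disconnected, and the projection of
$L$ meets each of its components. We write $c(S)$ for the number of components
and $g(S)$ for the sum of their genera. A \emph{stabilization} is a surgery on
$S$ along two disks that miss the projection. A \emph{destabilization} is the
inverse surgery, along a circle. Stable equivalence is generated by these two
moves, by isotopy of $L$, and by orientation-preserving diffeomorphisms of $S$.

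The link $L$ is \emph{reducible} if it can be destabilized after an isotopy.
For connected $S$, this means that the projection can be made to miss a circle
which either is not contractible or has part of $L$ on each side. (If a
non-contractible circle separates $S$ and one side is empty, then that side
contains a non-separating circle.) Kuperberg \cite{Kuperberg} proved that every
virtual link has just one irreducible representative. This recovers the result
of Goussarov, Polyak, and Viro \cite{GPV} that classical links inject into
virtual links. Analogous uniqueness theorems are now known for twisted links
\cite{Bourgoin}, flat knots \cite{IMN}, Legendrian links \cite{CS}, and knotoids
\cite{GK}. Manturov \cite{Manturov} for knots, and Boden and Rushworth \cite{BR}
for links, showed that the irreducible representative also realizes the
crossing number.

Less is known about crossing changes. The \emph{virtual Gordian distance}
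$d_v(L,L')$ is the least number of crossing changes in a chain of moves from $L$
to $L'$, where each move is either a crossing change or one of the generators of
stable equivalence. It is infinite if there is no such chain. Equivalently, we
switch crossings in virtual diagrams and allow virtual Reidemeister moves
between the switches. Ishikawa and Yanagi \cite[\S5.3]{IY} asked whether $d_v$
agrees with the usual Gordian distance on classical knots. Boden and Rushworth
\cite{BR} asked whether the unknotting number of a virtual knot can be realized
on a diagram of minimal genus; for a classical knot, this is the question of
whether virtual diagrams can lower the unknotting number. Invariants that extend
to virtual knots, such as the Rasmussen invariant \cite{DKK}, help with these
questions only when the bounds that they give are sharp.

\begin{theorem}\label{th:main}
Let $L \subset S \times I$ and $L' \subset S' \times I$ be links with
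$d_v(L,L') \le k$. Suppose that every link obtained from $L$ by at most $k$
crossing changes in $S \times I$ is irreducible. Then
\[ g(S') \ge g(S) \qquad\text{and}\qquad c(S') \le c(S). \]
If both are equalities, then an orientation-preserving diffeomorphism $S' \to S$
carries $L'$ to a link obtained from $L$ by at most $k$ crossing changes in
$S \times I$.
\end{theorem}

If $k=0$ and both links are irreducible, then we can apply \thm{th:main} in both
directions, and the result is Kuperberg's theorem. If $L$ is a knot and $S$ is a
sphere, then the hypothesis holds for every $k$, and the theorem answers the
question of Ishikawa and Yanagi. The range of $k$ is the largest possible: if
$k$ crossing changes make $L$ reducible, then a destabilization produces an $L'$
that violates one of the two inequalities.

The closest precedent for the proof is the theorem of Boden and Nagel \cite{BN}
that a virtually slice classical knot is slice. They lift a slice disk in
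$W \times I$, where $W$ is a 3-manifold, to the universal cover, and they embed
that cover in a ball. \lem{l:embed} below is a variant of their embedding lemma,
proved by the engulfing method of McMillan \cite{McMillan}. Lifts to covers of
the surface also underlie the parity arguments of \cite{Manturov,BR}, and the
3-manifold that we use is the one that arises in virtual concordance
\cite{CKS,Turaev}. Our additional observation is that a virtual isotopy can be
carried out in $W$ itself, rather than in $W \times I$, so that crossing changes
remain crossing changes. We do not assume Kuperberg's theorem.

In outline, the surgeries in a chain of moves are the handles of a 3-manifold
$W$ that contains the whole chain. We lift the chain to the cover of $W$
associated with a component $T$ of $S$, and we embed the part of the cover that
it visits in $T \times I$. This is possible as long as a disk cuts off $T$ from
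the rest of $W$. Irreducibility of the lifted links ensures that there is such a
disk at every stage.

We work smoothly and round corners without comment. A \emph{punctured sphere} is
$S^3$ minus the interiors of finitely many disjoint balls. Besides the loop
theorem and prime decomposition \cite{Hempel}, we use two facts about
3-manifolds.

\smallskip
\textbf{(A)}\quad A compact, simply connected 3-manifold is a punctured sphere.
This is the Poincar\'e conjecture, proved by Perelman; see \cite{MT}.

\smallskip
\textbf{(B)}\quad Let $T$ and $T'$ be distinct incompressible boundary
components, of positive genus, of a compact, orientable, irreducible 3-manifold
$Z$. If every loop in $T$ is freely homotopic in $Z$ to a loop in $T'$, then
$Z \cong T \times I$ \cite[Lemma 5.1]{Waldhausen}.

\begin{lemma}\label{l:embed}
Let $N$ be a simply connected 3-manifold, possibly non-compact and possibly with
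boundary, and let $X \subset N$ be compact. Then there is an embedding $f$ of a
neighborhood of $X$ into a punctured sphere $N'$, such that
$f(x) \in \partial N'$ if and only if $x \in \partial N$.
\end{lemma}

\begin{proof}
Consider pairs $(M,\Gamma)$, where $M \subset N$ is a non-empty compact
3-dimensional submanifold whose frontier is a properly embedded surface, and
$\Gamma$ is a finite union of disjoint arcs in the interior of $N$ that meet $M$
exactly at their ends. Say that the pair \emph{engulfs} $X$ if, for each
neighborhood of $M \cup \Gamma$, some diffeomorphism of $N$ carries $X$ into
that neighborhood. Any $M$ that contains $X$ gives such a pair, with $\Gamma$
empty.

Suppose that some component of the frontier of $M$ is neither a disk nor a
sphere. Then it is not $\pi_1$-injective, so by the loop theorem the frontier
has a compressing disk $\Delta$, which we put in general position with respect
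to $\Gamma$. If $\Delta$ lies outside $M$, add a thin neighborhood of $\Delta$
to $M$ and discard the parts of $\Gamma$ inside it. This only enlarges
$M \cup \Gamma$. If $\Delta$ lies inside $M$, then a thin neighborhood of
$\Delta$ is a 1-handle that misses $\Gamma$. Remove this handle from $M$ and add
its core to $\Gamma$. An isotopy supported near the handle squeezes the old
$M \cup \Gamma$ into any given neighborhood of the new one. In both cases the
new pair engulfs $X$. A compact surface can be compressed only finitely many
times, so we may assume that the frontier consists of disks and spheres.

Since $N$ is simply connected, each of these disks and spheres separates it.
Thus the components of $M$, and the closures $R$ of the components of
$N \sm M$, are arranged in a finite tree. By van Kampen's theorem, the components
of $M$ are simply connected. Replace each $R$ by a punctured sphere $R'$, glued
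to $M$ along the same disks and spheres and compatibly with orientations. The
spheres are boundary components of $R'$, and the disks, if any, lie disjointly
in one further boundary component. The resulting manifold $N'$ is compact and
simply connected, so it is a punctured sphere by (A). Replace the arcs of
$\Gamma$ in each $R$ by disjoint arcs in the interior of $R'$ with the same
ends. Then the identity map of $M$ extends to an embedding of a neighborhood of
$M \cup \Gamma$ into $N'$ that respects boundaries as required. Finally, compose
it with a diffeomorphism of $N$ that carries $X$ into this neighborhood.
\end{proof}

Let $T$ be a boundary component of a compact, oriented 3-manifold $W$. A
\emph{slab} on $T$ is a submanifold $V \cong T \times I$ of $W$, with
$T = T \times 0$, whose frontier in $W$ is a single disk $E \subset T \times 1$.
The rest of $T \times 1$ lies in $\partial W$, and we call it the \emph{face} of
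$V$. If $T$ has a slab, then $\pi_1(T)$ is a free factor of the fundamental
group of its component of $W$. In particular, $T$ is $\pi_1$-injective.

\begin{lemma}\label{l:slab}
Let $W$ be a compact, connected, oriented 3-manifold, let $T$ be a
$\pi_1$-injective component of $\partial W$, and let
$F \subset \partial W \sm T$ be a compact, connected subsurface. If the image of
$\pi_1(F)$ in $\pi_1(W)$ contains a conjugate of $\pi_1(T)$, then $T$ has a slab
whose face lies in the interior of $F$.
\end{lemma}

\begin{proof}
If $T$ is a sphere, take a collar of $T$ together with a neighborhood of an arc
that runs from $T$ to the interior of $F$. So assume that $T$ has positive
genus.

By the loop theorem, we can compress $F$ until it is incompressible. That is,
there are finitely many disjoint proper disks in $W$, with boundaries in the
interior of $F$, with the following property. Let $W'$ be $W$ cut along the
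disks, and let $F' \subset \partial W'$ be the result of the corresponding
surgeries on $F$. Then each component of $F'$ is $\pi_1$-injective in $W'$. We
call the copies of the disks in $F'$ the \emph{scars}.

Let $C$ be the union of $F$ and the disks. Both $C$ and $W$ are graphs of spaces
whose edge spaces are the disks. Their vertex spaces are the components of $F'$
and of $W'$, respectively. The inclusion $C \subset W$ is bijective on edges and
injective on vertex groups, so it takes reduced words to reduced words and is
$\pi_1$-injective. Since $\pi_1(F) \to \pi_1(C)$ is onto, the image of
$\pi_1(F)$ in $\pi_1(W)$ is therefore the free product of a free group and the
groups of the components of $F'$. The group $\pi_1(T)$ is freely indecomposable
and not cyclic. By the Kurosh subgroup theorem, it is conjugate into $\pi_1(T')$
for some component $T'$ of $F'$. As $\pi_1(T)$ is not free, $T'$ is a closed
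surface of positive genus.

Now decompose the components of $W'$ into prime summands. Then $\pi_1(W)$ is the
free product of a free group and the groups of these summands. If non-trivial
elements of factors of a free product are conjugate, then they lie in the same
factor and are conjugate in it. Hence $T$ and $T'$ are boundary components of
the same summand $Z$, and every loop in $T$ is freely homotopic in $Z$ into
$T'$. The summand $Z$ is prime and has boundary, so it is irreducible. By (B),
$Z \cong T \times I$, with $T = T \times 0$ and $T' = T \times 1$.

The scars on $T'$ are disjoint disks, and the other summands are attached to $Z$
along disjoint balls. We can therefore choose the product structure so that all
of the scars and balls lie in $(\operatorname{int} D) \times (\frac12,1]$ for
one disk $D \subset T$. The closure of $Z \sm (D \times [\frac12,1])$ is a slab
in $W$, and its face lies in the interior of $F$.
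\end{proof}

\begin{proof}[Proof of \thm{th:main}]
Choose a chain of moves through links $L_j \subset \Sigma_j \times I$, for
$0 \le j \le m$, that goes from $L \subset S \times I$ to
$L' \subset S' \times I$ and has at most $k$ crossing changes.

We first build its \emph{trace}. This is a sequence of compact, oriented
3-manifolds $W_0 \subset W_1 \subset \cdots \subset W_m$ with
$\partial W_j = S \sqcup \Sigma_j$. Each $W_j$ comes with an
orientation-preserving collar $\Sigma_j \times I \subset W_j$, in which
$\Sigma_j = \Sigma_j \times 1$, so that $L_j$ is a link in $W_j$. Begin with
$W_0 = S \times I$ and $S = S \times 0$. If the next move is an isotopy or a
crossing change, carry it out in the collar and let $W_{j+1} = W_j$. If it is a
diffeomorphism, reparametrize the collar. If it is a stabilization or a
destabilization, attach a 1-handle or a 2-handle to $W_j$ along the two disks or
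the annulus in $\Sigma_j$ where the surgery takes place. This attaching region
misses the projection of $L_j$. So we can choose the new collar to agree with
the old one over a neighborhood of the projection, and then $L_{j+1}$ and $L_j$
are the same subset of $W_{j+1}$.

Thus $L$, placed in a collar of $S$, is joined to $L_j$ by a homotopy in the
interior of $W_j$ that consists of isotopies and at most $k$ crossing changes.
By uniqueness of collars, it does not matter which collar of $S$ we use.

Fix a component $T$ of $S$. Let $K$ be the part of $L$ in $T \times I$, and let
$k_T$ be the number of crossing changes in the chain in which both strands come
from $K$. By hypothesis, every link obtained from $K$ by at most $k_T$ crossing
changes in $T \times I$ is irreducible.

\begin{claim}
Suppose that $T$ has a slab in $W_j$. Let $J$ be the sublink of $L_j$ that
corresponds to $K$, and let $F \subset \Sigma_j$ be a compact subsurface whose
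interior contains the projection of $J$. Then:
\begin{enumerate}
\item[\rm(i)] The projection of $J$ lies in a single component $F_T$ of $F$.
\item[\rm(ii)] The image of $\pi_1(F_T)$ in $\pi_1(W_j)$ contains a conjugate of
$\pi_1(T)$.
\item[\rm(iii)] If $F_T$ is closed and has the same genus as $T$, then an
orientation-preserving diffeomorphism $F_T \to T$ carries $J$ to a link obtained
from $K$ by at most $k_T$ crossing changes in $T \times I$.
\end{enumerate}
\end{claim}

To prove the claim, let $V$ be the slab and $E$ its frontier. Let
$p\colon \tW \to W_j$ be the cover, of the component of $W_j$ containing $T$,
that corresponds to $\pi_1(T)$. The slab lifts to $\tW$, and we identify it with
its lift. Then
\[ \tW = V \cup_E N. \]
Since $V$ carries all of $\pi_1(\tW)$, the manifold $N$ is simply connected by
van Kampen's theorem.

Place $K$ in $V$ and lift the homotopy from $K$ to $J$. A crossing change takes
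place in a ball, and each of its two strands lifts to one of the balls above it.
If they lift to the same ball, then the lifted move is a crossing change, and
otherwise it is an isotopy. So the lifted homotopy consists of isotopies and at
most $k_T$ crossing changes. It ends at a lift $\tJ$ of $J$ in the collar
$p^{-1}(F) \times I$. Choose a compact subsurface $Q \subset p^{-1}(F)$ that
contains the projection of $\tJ$ in its interior, and such that each component
of $Q$ meets this projection. If a closed component of $p^{-1}(F)$ meets the
projection, we include all of it in $Q$.

Let $X \subset \tW$ be a compact, connected set that contains $V$, the partial
collar $Q \times I$, and the image of the lifted homotopy. Apply \lem{l:embed}
to $X \cap N \subset N$, and extend the embedding by the identity on $V$. We
obtain an orientation-preserving embedding $f$ of a neighborhood of $X$ into
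\[ M = V \cup_E N', \]
where $N'$ is a punctured sphere, and $f(Q) \subset \partial M \sm T$. The
manifold $M$ is $T \times I$ minus finitely many open balls, with
$T = T \times 0$. If $T$ is a sphere, then any other component of $\partial M$
can serve as $T \times 1$, and we choose one that meets $f(Q)$. Fill in the
balls, and let
\[ J^* = f(\tJ) \subset T \times I. \]
This link is obtained from $K$ by at most $k_T$ crossing changes, so it is
irreducible.

Suppose that some component of $f(Q)$ lies on one of the spheres that we filled
in. Then the part of $J^*$ in a collar of that sphere lies in a ball that misses
the rest of $J^*$. We can shrink this ball and move it until it projects into a
small disk that misses the projection of the rest. By our choice of
$T \times 1$, either the rest of $J^*$ is non-empty or $T$ has positive genus.
In both cases $J^*$ is reducible, a contradiction.

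Hence $f(Q) \subset T \times 1$, and we regard $f(Q)$ as a subsurface of $T$. By
uniqueness of collars, $J^*$ is isotopic to the copy of $\tJ \subset Q \times I$
in $f(Q) \times I \subset T \times I$. If $f(Q)$ were disconnected, then one of
its boundary circles would either be non-separating or have part of $J^*$ on
each side. So $Q$ is connected, which proves (i). Likewise each boundary circle
of $f(Q)$ must separate $T$, and the side away from $f(Q)$ must have genus zero.
So the complement of $f(Q)$ consists of disks, and $\pi_1(f(Q)) \to \pi_1(M)$ is
onto. Collapsing $N \subset \tW$ or $N' \subset M$ to a point yields the same
space $V/E$. Both collapsing maps are isomorphisms on $\pi_1$, and they commute
with $f$. Therefore $\pi_1(Q) \to \pi_1(\tW)$ is onto. Applying $p$ proves (ii).

For (iii), let $\tF$ be the component of $p^{-1}(F_T)$ that contains $Q$. It is
a component of $\partial\tW$, and we show that $p\colon \tF \to F_T$ is a
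diffeomorphism. This is clear if $F_T$ is a sphere. Otherwise
$\pi_1(\tF) \to \pi_1(\tW)$ is non-trivial, so $\tF$ is not contained in $N$,
and hence it contains the face of $V$. Then $F_T$ also contains the face of $V$,
which is a copy of $T$ minus a disk. Since the genera are equal, $F_T$ is the
union of this face and a disk, and so the lift of the face extends to a lift of
$F_T$. Thus in both cases $\tF$ is a closed surface that maps diffeomorphically
to $F_T$. It follows that $Q = \tF$ and $f(Q) = T \times 1$. The diffeomorphism
$f \circ p^{-1}\colon F_T \to T \times 1$ preserves boundary orientations and
carries $J$ to a link isotopic to $J^*$. This completes the proof of the claim.

We next show, by induction on $j$, that every component $T$ of $S$ has a slab in
$W_j$ with its face in $\Sigma_j$. This is clear for $j=0$, and there is nothing
to prove in the inductive step unless a handle is attached. In that case, let
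$F \subset \Sigma_j$ be the closure of the complement of the attaching region.
By part (ii) of the claim and \lem{l:slab}, $T$ has a slab in $W_j$ whose face
lies in the interior of $F$. The handle misses this slab, so it is still a slab
in $W_{j+1}$, with its face in $\Sigma_{j+1}$.

Finally, apply the claim to each $T$, with $j=m$ and $F=S'$. Every component of
$S'$ meets the projection of $L'$. By (i), the assignment $T \mapsto F_T$
therefore maps the components of $S$ onto those of $S'$, and $c(S') \le c(S)$.

For each $T$, choose a slab $V$ on $T$ with its face in $S'$, and collapse
everything outside $V$ to a point. This gives a map $W_m \to V/E \simeq T$ which
is a homotopy equivalence on $T$ and is constant on the other components of $S$.
Together these maps show that $H_1(S) \to H_1(W_m)$ is injective. By (ii), the
image of $H_1(F_T)$ in $H_1(W_m)$ contains that of $H_1(T)$, and so the image of
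$H_1(S')$ contains that of $H_1(S)$. Comparing ranks, $g(F_T) \ge g(T)$ for each
$T$, and $g(S') \ge g(S)$.

If $c(S') = c(S)$, then $T \mapsto F_T$ is a bijection. If also $g(S') = g(S)$,
then $g(F_T) = g(T)$ for every $T$. The diffeomorphisms of (iii) then combine to
give the required diffeomorphism $S' \to S$, since $\sum_T k_T \le k$.
\end{proof}

We regard a classical link as a link in $S^2 \times I$, and we write $d$ for the
Gordian distance in $S^3$.

\begin{corollary}\label{c:classical}
If $L$ and $L'$ are classical knots, then $d_v(L,L') = d(L,L')$. The same holds
if $L$ is any classical link and $L'$ is an unlink. For arbitrary classical
links,
\[ d_v(L,L') \le d(L,L') \le 3\,d_v(L,L'). \]
\end{corollary}

\begin{proof}
Clearly $d_v \le d$. Every knot in $S^2 \times I$ is irreducible, and every
orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity. So
the statement for knots follows from \thm{th:main}.

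For links, let $W$ be the trace of a chain from $L$ to $L'$ with $k$ crossing
changes. Its boundary consists of two spheres $S$ and $S'$. Each component of
the link travels along a path from $S$ to $S'$. Partition the components into
\emph{blocks} according to the homotopy class of this path, where the ends may
move in $S$ and $S'$. Let $L_{\mathrm{sp}}$ and $L'_{\mathrm{sp}}$ be the split
unions of the blocks of $L$ and of $L'$.

Lift the homotopy to the universal cover of $W$, starting with all of $L$ in the
collar of one lift of $S$. Two components end in the collar of the same lift of
$S'$ exactly when they belong to the same block. Apply \lem{l:embed} to a
compact set that contains the lifted homotopy and these collars, and fill in the
boundary spheres to obtain $S^3$. This shows that $d(L,L'_{\mathrm{sp}}) \le k$.
If $L'$ is an unlink, then $L'_{\mathrm{sp}} = L'$ and we are done.

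In general, reversing the homotopy gives the same partition, so
$d(L',L_{\mathrm{sp}}) \le k$. Also, the crossing changes from $L$ to
$L'_{\mathrm{sp}}$ that lie within a block turn that block of $L$ into the
corresponding block of $L'$. Hence $d(L_{\mathrm{sp}},L'_{\mathrm{sp}}) \le k$,
and the triangle inequality gives $d(L,L') \le 3k$.
\end{proof}

In particular, the question of Boden and Rushworth has a positive answer for
every classical knot and link, and every lower bound for the classical
unknotting number is also a bound for the virtual one. The argument never turns
a crossing of a component with itself into a crossing between two components.
Consequently, classical links that are link-homotopic through virtual links, in
the sense of Dye and Kauffman \cite{DK}, are link-homotopic in $S^3$.

\thm{th:main} has two immediate consequences in positive genus. First, if
$K \subset S \times I$ is an irreducible knot, then the least number of crossing
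changes needed to lower its virtual genus can be attained in $S \times I$. When
$S$ is a torus, this number is the distance from $K$ to the set of classical
knots. Second, suppose that every link homotopic to $L \subset S \times I$ is
irreducible. Then the theorem applies for all $k$, so on this homotopy class
$d_v$ equals the Gordian distance in $S \times I$, minimized over
orientation-preserving diffeomorphisms of $S$. This is a metric refinement of
the uniqueness theorem for flat knots.

The only property of a crossing change that we used is that it takes place in a
ball and becomes an isotopy in that ball when any one of its strands is deleted.
The proofs therefore apply to every local move with this property, such as the
$\Delta$-move and the $C_n$-moves of Habiro \cite{Habiro}. They also respect
orientations and labels of components.

Two cases are not settled here. We do not know whether the factor of 3 in
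Corollary~\ref{c:classical} can always be replaced by 1, although by
\thm{th:main} it can whenever $d_v(L,L')$ is less than the number of crossing
changes needed to make $L$ a split link. We also do not answer the question of
Boden and Rushworth for knots of positive genus. Our argument follows an
unknotting sequence only until a lifted knot becomes reducible, after which a
2-handle of the trace may compress $S$.

\end{document}
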